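\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Zhang's structure theorem]{A short proof of Zhang's structure theorem
for automorphisms of projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De-Qi Zhang reduced the dynamics of automorphisms of complex projective
manifolds to tori, weak Calabi-Yau manifolds and rationally connected
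manifolds, unconditionally in dimension three and under the good minimal
model program in general. We give a short proof based on classical Hodge
theory. The finiteness and splitting statements behind the reduction are
proved here rather than quoted.
\end{abstract}

\subjclass{14J50, 14E07, 32H50}
\keywords{automorphism, Kodaira dimension, dynamical degree, Salem number}

\maketitle

\section{Introduction}

All varieties in this paper are complex and projective.

Let $g$ be an automorphism of a manifold $X$. It is \emph{parabolic} if it
has infinite order and null entropy. We call $(X,g)$ \emph{rigid} if $g$ has
infinite order and is parabolic on every equivariant quotient $Z$ with
$0<\dim Z<\dim X$; see (\ref{conv}). This one word covers both the
\emph{rigidly parabolic} pairs and the pairs of \emph{primitively positive
entropy} of Zhang \cite{Zh}.

Zhang's structure theorem has several parts. The first,
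\cite[Theorem 1.1]{Zh}, bounds the Kodaira dimension. We write $d_i(g)$ for
the dynamical degrees and $h(g)$ for the entropy.

\begin{theorem}\label{main}
Let $X$ be a projective manifold with $\dim X\ge2$, and let $g\in\Aut(X)$.
\begin{itemize}
\item[(1)] If $(X,g)$ is rigid, then $\kappa(X)\le0$.
\item[(2)] If $\dim X=3$, $h(g)>0$ and $\kappa(X)>0$, then
$d_1(g^{-1})=d_1(g)=d_2(g)=e^{h(g)}$ is a Salem number.
\end{itemize}
\end{theorem}

The rigid pairs with $\kappa=0$ and $\kappa=-\infty$ are described in
Theorems \ref{zero} and \ref{neg} of \S3, which correspond to
\cite[Theorems 3.2 and 3.3]{Zh}. For threefolds the outcome is
\cite[Theorem 1.2]{Zh}, stated here with a slightly sharper first case.

\begin{theorem}\label{three}
Let $g$ be an automorphism of positive entropy of a smooth projective
threefold $X$. Then at least one of the following holds.
\begin{itemize}
\item[(1)] The $g$-equivariant morphism $X\to\Alb(X)$ is birational.
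\item[(2)] $X$ is weak Calabi-Yau, that is, $\kappa(X)=q(X)=0$.
\item[(3)] $X$ is rationally connected.
\item[(4)] $d_1(g^{-1})=d_1(g)=d_2(g)=e^{h(g)}$ is a Salem number.
\end{itemize}
\end{theorem}

A cohomologically hyperbolic $g$ has $d_1(g)\ne d_2(g)$, so the case of
Guedj's conjecture proved in \cite[Theorem 1.3]{Zh} follows at once.

The proofs in \cite{Zh} quote the finiteness theorem of
Deligne--Nakamura--Ueno \cite[14.10]{Ue}, the theorem of Viehweg--Zuo on
singular fibres, Kawamata's characterization of abelian varieties,
Nakayama's splitting theorem, Hanamura's theory of $\Bir(X)$, the theorem of
Hacon--McKernan on Shokurov's conjecture, and the classification of surface
automorphisms. Later treatments also have substantial inputs.
Nakayama--Zhang \cite{NZ} use the Schwarz lemma for period maps and quote
Kawamata's splitting theorem. Lo Bianco \cite{LB} combines
\cite[14.10]{Ue} with $p$-adic integration. Oguiso--Truong \cite{OT} use
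relative dynamical degrees. Oguiso's proof of \cite[Theorem 2.2]{Og} is
short, but it assumes that there is no equivariant fibration at all, which is
stronger than rigidity.

We replace these inputs by three short arguments.
\begin{itemize}
\item[(a)] If $g^*f=af$ for a rational function $f$, and $\omega$ is an
invariant pluricanonical form, then $f\omega^N$ is integrable for large $N$.
The Hodge--Riemann relations on a cyclic cover then make $a$ a root of unity.
This settles both Theorem \ref{main}(1) and the case of parabolic
automorphisms of K3 surfaces.
\item[(b)] On a fibred threefold we may assume $d_1\ge d_2$. One
intersection number then yields the Salem property, whatever the base and the
action on it.
\item[(c)] On one characteristic \'etale cover, the vector fields of a
minimal model split the variety and the map at the same time.
\end{itemize}

\begin{remark}
Most of the lemmas are known statements, and several ideas are borrowed. In
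Lemma \ref{root}, the cyclic cover is that of Nakamura--Ueno
\cite[\S14]{Ue}; integrable rational forms, which go back to Sakai, are used
similarly in \cite{FG}; and the polarization argument is familiar from K3
surfaces and from \cite[\S10.5]{Ko13}. Lemma \ref{function} is contained in
results of \cite{NZ} and \cite{LB}, and its strip argument is taken from
\cite{LB}. The lattices in Lemma \ref{salem} are adapted from \cite{Zh} and
\cite{Mc}. Lemma \ref{split} is essentially Kawamata's
\cite[Theorem 8.3]{Ka85}. We prove it by Calabi's method, using a duality
found in \cite[Proposition 6.1]{GKP} and \cite{Xu}. For Lemma \ref{diag} and
covers of maximal irregularity, compare \cite{Be}, \cite{NZ} and \cite{Zh}.
The fixed point argument in (\ref{pfzero}) proves a special case of
\cite{KS}. The contribution of this paper is the use of $f\omega^N$ in (a),
the dichotomy in (b), and the short route to the theorems.
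\end{remark}

\begin{remark}
In Theorem \ref{neg}(4), the short proof gives a birational \emph{map} at
one place where \cite{Zh} asserts a birational \emph{morphism}. Remark
\ref{word} explains the difference. We recover the literal wording in
(\ref{empty}), but only by quoting a deep recent preprint. Nothing else
depends on (\ref{empty}).
\end{remark}

\section{Preliminary results}

We fix the terminology, list the general facts that we quote, and then prove
seven lemmas.

\begin{setup}\label{conv}
{\bf Conventions and standard facts.}

(1) A \emph{pair} $(X,g)$ is a variety with an automorphism. Induced actions
are also denoted by $g$, or by $g|Z$ when the space $Z$ matters. A
\emph{quotient} of $(X,g)$ is a pair $(Z,g)$ with a dominant equivariant
rational map $X\dashrightarrow Z$. It is \emph{proper} if $0<\dim Z<\dim X$.
Automorphisms and algebraic group actions lift to the functorial resolution
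\cite[3.9.1, 3.36]{Ko07}. Resolving $Z$ and then the graph turns any quotient
into an equivariant morphism of manifolds. A proper quotient of a rigid pair
is rigid.

(2) For a manifold $X$ of dimension $n$, the degree $d_i(g)$ is the spectral
radius of $g^*$ on $H^{i,i}(X)$, and $d_1(g)$ is also its spectral radius on
$\NS(X)_\R$. We have $d_{n-1}(g)=d_1(g^{-1})$ and
$e^{h(g)}=\max_id_i(g)$, and $h(g)>0$ exactly when $d_1(g)>1$. The $d_i$ are
also defined for birational self-maps of varieties. They are unchanged by
generically finite dominant equivariant maps, and
$d_1(g\times g')=\max\{d_1(g),d_1(g')\}$. See \cite[\S3]{Og}, \cite{DS} and
\cite{DN}.

(3) A \emph{Salem number} is an algebraic integer $d>1$ whose other
conjugates are $1/d$ and a possibly empty set of numbers of modulus $1$.

(4) A \emph{good model} is a variety with terminal singularities and torsion
canonical divisor. It is a \emph{Calabi-Yau variety} if its irregularity $q$
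is zero. A manifold \emph{has} a good model if it is birational to one.
Terminal singularities are rational \cite[5.22]{KM}, so the Albanese map of a
good model is a morphism \cite[Lemma 8.1]{Ka85}. A normal finite cover of a
good model which is \'etale in codimension one is again a good model
\cite[5.20]{KM}.

The good minimal model program in dimension $\le n$ implies:
\begin{itemize}
\item[$(\mathrm M_n)$] A manifold of dimension $\le n$ is uniruled if
$\kappa=-\infty$, and has a good model if $\kappa=0$.
\end{itemize}
By the work of Mori, Miyaoka and Kawamata, $(\mathrm M_3)$ is true; see
\cite{KM} and \cite{Ka92}.

(5) A manifold $X$ has a \emph{maximal rationally connected (MRC) fibration}
$X\dashrightarrow Z$. Over a dense open subset of $Z$ it is smooth and proper
with rationally connected fibres, and a very general fibre contains every
rational curve meeting it \cite[IV.5]{Ko96}. The base is not uniruled
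\cite[Corollary 1.4]{GHS}. Take for $Z$ the closure of the family of fibres
in the Hilbert scheme of $X$. Any $g\in\Aut(X)$ sends very general fibres to
fibres, so it acts biregularly on $Z$. Thus $Z$ is a quotient of $(X,g)$.

(6) An \emph{invariant function} is a \emph{nonconstant} $f\in\C(X)$ with
$g^*f=f$. A rigid pair has none: $f$ would give a proper quotient $\mathbb P^1$
with trivial action if $\dim X\ge2$, and would force $g$ to have finite order
if $\dim X=1$. If a generically finite equivariant cover of $X$ has an
invariant function, then so does $X$: take a nonconstant coefficient of its
minimal polynomial over $\C(X)$.
\end{setup}

The first two lemmas supply invariant functions. A rational $m$-canonical
form $\omega$ on a manifold defines a measure $|\omega|^{2/m}$. We call
$\omega$ \emph{integrable} if this measure is finite.

\begin{lemma}\label{root}
Let $X$ be a manifold, $g\in\Aut(X)$, and $\omega\ne0$ an integrable rational
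$m$-canonical form with $g^*\omega=\lambda\omega$, $\lambda\in\C$. Then
$\lambda$ is a root of unity.
\end{lemma}

\begin{proof}
Let $n=\dim X$. Write $\omega=u\eta^m$ and $g^*\eta=w\eta$, where $\eta$ is a
rational $n$-form and $u,w\in\C(X)$. Since $g^*u/u=\lambda w^{-m}$ is an
$m$-th power, $g^*$ extends to an automorphism of the field
$\C(X)(u^{1/m})$. Hence $g$ lifts to the normalization of $X$ in this field,
and to a resolution $W$ of it. The $n$-form $\sigma=u^{1/m}\eta$ on $W$ is
square integrable, so it has no poles. Also $g^*\sigma=\zeta\sigma$ with
$\zeta^m=\lambda$.

Consider the $g^*$-stable Hodge substructure
\[
P=\{x\in H^n(W,\Q)\mid x\cup c=0\text{ for all }c\in\NS(W)\}.
\]
We have $\sigma\in P_\C$, because $H^{n+1,1}(W)=0$. All classes in $P$ are
primitive for any ample class. By the Hodge--Riemann relations, the cup
product twisted by the Weil operator is a definite form on $P_\R$. Now $g^*$
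preserves this form and the lattice of integral classes in $P$. So $g^*|P$
has finite order, and $\zeta$ is a root of unity.
\end{proof}

\begin{lemma}\label{function}
Let $X$ be a manifold with $\kappa(X)\ge0$, and $g\in\Aut(X)$. Then $(X,g)$
has an invariant function in each of the following cases.
\begin{itemize}
\item[(1)] Some nonconstant $f\in\C(X)$ satisfies $g^*f=af+b$ with $a,b\in\C$.
\item[(2)] Some line bundle $L$ satisfies $g^*L\cong L$ and $h^0(X,L)\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (2), triangularize the action of $g$ on $H^0(X,L)$. If $s_1,s_2$ are
the first two basis vectors, then $f=s_2/s_1$ is as in (1).

In case (1), take an eigenvector $\omega$ of $g^*$ in some
$H^0(X,mK_X)\ne0$. By Lemma \ref{root}, after replacing $\omega$ by a power
we have $g^*\omega=\omega$. So $|\omega|^{2/m}$ is a finite nonzero invariant
measure.

If $a=1$ and $b\ne0$, then $g$ permutes transitively the disjoint strips
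$\{k\le\operatorname{Re}(f/b)<k+1\}$, $k\in\Z$. They cover $X$ up to a null
set, which is impossible for such a measure. So, after adding a constant to
$f$, we may assume that $g^*f=af$.

Small positive powers of $|f|$ are locally integrable, as one sees on a log
resolution of the divisor of $f$. Thus $|f|^{2/(mN)}|\omega|^{2/m}$ has
finite mass for $N\gg0$; that is, $f\omega^N$ is integrable. Its eigenvalue
is $a$, so $a^r=1$ for some $r>0$ by Lemma \ref{root}. Then $f^r$ is an
invariant function.
\end{proof}

Next comes the usual source of nef eigenvectors.

\begin{lemma}\label{PF}
Let $X$ be a manifold of positive dimension and $g\in\Aut(X)$. There is a nef
class $0\ne v\in\NS(X)_\R$ with $g^*v=d_1(g)v$. If $d_1(g)=1$, then $v$ can
be chosen integral.
\end{lemma}

\begin{proof}
A linear map preserving a closed convex cone, which has interior points and
contains no line, has an eigenvector in the cone for its spectral radius
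\cite{Bi}. Apply this to the nef cone.

If $d_1(g)=1$, some $(g^s)^*$ is unipotent on $\NS(X)_\Q$ by Kronecker's
theorem. For an ample divisor $H$, the class $(g^{sk})^*H$ is then a
polynomial in $k$. Its leading coefficient $D$ is rational, nef, nonzero and
fixed by $(g^s)^*$. Take for $v$ a multiple of $\sum_{i=0}^{s-1}(g^i)^*D$.
\end{proof}

The following lemma is all that we need about parabolic automorphisms of
surfaces.

\begin{lemma}\label{surface}
Let $X$ be a weak Calabi-Yau manifold of positive dimension. If some
$g\in\Aut(X)$ has null entropy and no invariant function, then $\dim X\ge3$.
\end{lemma}

\begin{proof}
No curve is weak Calabi-Yau. If $X$ is a surface, $g$ acts on its minimal
model, which is K3 or Enriques, and lifts to the universal cover. By
(\ref{conv})(2) and (6), we may assume that $X$ is K3. Since
$\Pic(X)=\NS(X)$, Lemma \ref{PF} gives a nontrivial nef line bundle
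$L\cong g^*L$. By Riemann--Roch, $h^0(L)\ge2+L^2/2\ge2$. This contradicts
Lemma \ref{function}.
\end{proof}

We now treat all fibred threefolds together.

\begin{lemma}\label{salem}
Let $X$ be a smooth threefold and $g\in\Aut(X)$ with $h(g)>0$. If $(X,g)$ has
a proper quotient, then $d_1(g^{-1})=d_1(g)=d_2(g)=e^{h(g)}$ is a Salem
number.
\end{lemma}

\begin{proof}
We may assume that the quotient is a morphism $\pi\colon X\to Z$ of
manifolds. Inverting $g$ exchanges $d_1$ and $d_2$, so we may also assume that
$d:=d_1(g)\ge d_2(g)$. Let $v$ on $X$ and $v_Z$ on $Z$ be given by Lemma
\ref{PF}. Put $M=\pi^*v_Z\ne0$ and $\mu=d_1(g|Z)\ge1$, so that $g^*M=\mu M$.
Fix an ample class $H$. By the Hodge index theorem, the form
$(x,y)\mapsto x\cdot y\cdot H$ on $\NS(X)_\R$ is nondegenerate with exactly
one positive direction.

We claim that $d$ is an eigenvalue of an isometry of a nondegenerate lattice
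$\Lambda$ with at most one positive direction.

Suppose that $v\cdot M\cdot H=0$. Then $v$ and $M$ are orthogonal and have
nonnegative squares for the form above, so they are proportional. Hence
$\mu=d>1$, the base $Z$ is a surface, and we take
$\Lambda=\NS(Z)/(\text{torsion})$.

Suppose that $v\cdot M\cdot H\ne0$. Then $v\cdot M\in H^{2,2}(X)$ is an
eigenvector with eigenvalue $d\mu\le d_2(g)\le d$. So $\mu=1$, and $M$ is
integral and invariant. The invariant form $x\cdot y\cdot M$ has at most one
positive direction, being the limit of the forms
$x\cdot y\cdot(M+\varepsilon H)$. Its radical does not contain $v$. We take
for $\Lambda$ the quotient of $\NS(X)$ by the radical. This proves the claim.

An isometry with eigenvalue $d$ also has eigenvalue $1/d$. Eigenvectors for
$d$ and $1/d$ are isotropic, and $\Lambda_\R$ contains no totally isotropic
plane. So they span a hyperbolic plane, whose orthogonal complement is
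negative definite. All other eigenvalues therefore have modulus $1$. As $d$
is an algebraic unit, the product of its conjugates is $\pm1$, so $1/d$ is
one of them. Thus $d$ is a Salem number. Being conjugate to $d$, the number
$1/d$ is an eigenvalue of $g^*$ on $\NS(X)_\R$. Hence
$d_2(g)=d_1(g^{-1})\ge d$, and all the equalities follow.
\end{proof}

The last two lemmas use vector fields to split a good model and its
birational self-maps.

\begin{lemma}\label{split}
Let $Y$ be a good model and $A=\Alb(Y)$. Then $h^0(Y,T_Y)=\dim A$. For some
$N>0$, the pullback of $\alb\colon Y\to A$ by the multiplication
$[N]\colon A\to A$ is isomorphic over $A$ to $F\times A$, where $F$ is a good
model, possibly a point. In particular, $\alb$ is surjective with connected
fibres.
\end{lemma}

\begin{proof}
Let $n=\dim Y$, and let $Y'\to Y$ be the index one cover \cite[5.19]{KM}. It
is cyclic and \'etale in codimension one, and $K_{Y'}$ has a generator
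$\sigma$. Let $\pi\colon W\to Y'$ be the functorial resolution. Then $\sigma$
is holomorphic on $W$. Vector fields on the smooth locus of $Y'$ extend to
$Y'$ by normality, and lift to $W$ because the action of $\Aut^0(Y')$ does.
Hence $\xi\mapsto\iota_\xi\sigma$ is an isomorphism
$H^0(W,T_W)\to H^{n-1,0}(W)$.

The map $\sigma\colon\OO_W\to\OO_W(K_W)$ becomes an isomorphism under
$\pi_*$. The higher direct images of both sheaves vanish, by rationality of
the singularities and by Grauert--Riemenschneider vanishing. So
$\wedge\,\sigma\colon H^{0,1}(W)\to H^{n,1}(W)$ is bijective, and so is its
conjugate $\wedge\,\bar\sigma\colon H^{1,0}(W)\to H^{1,n}(W)$. For
$\alpha\in H^{1,0}(W)$ and $\xi\in H^0(W,T_W)$, the function $\alpha(\xi)$ is
constant, and
\[
\alpha(\xi)\int_W\sigma\wedge\bar\sigma
=\int_W\alpha\wedge\iota_\xi\sigma\wedge\bar\sigma .
\]
By Serre duality, the pairing $(\alpha,\xi)\mapsto\alpha(\xi)$ is perfect. It
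stays perfect on the invariants of the Galois group of $Y'/Y$, which are
$H^0(A,\Omega^1_A)$ and $H^0(Y,T_Y)$.

The connected group $B=\Aut^0(Y)$ acts on $A$ by translations, through a
homomorphism $\varphi\colon B\to A$. We have just shown that the differential
of $\varphi$ is bijective. So $\varphi$ is an isogeny of abelian varieties,
and $\varphi\psi=[N]$ for some $\psi\colon A\to B$ and $N>0$. Let $F$ be the
scheme-theoretic fibre of $\alb$ over $0$. Then
\[
F\times A\longrightarrow Y\times_{A,[N]}A,\qquad
(x,a)\longmapsto(\psi(a)x,\,a)
\]
is an isomorphism. Consequently the finite part of the Stein factorization of
$\alb$ is \'etale. It is thus an isogeny, and is trivial by the universal
property of $A$. So $F$ is connected. It is a good model because
$F\times A\to Y$ is \'etale.
\end{proof}

\begin{lemma}\label{diag}
Let $F$ be a Calabi-Yau variety or a point, and let $A$ be an abelian
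variety. Every $\gamma\in\Bir(F\times A)$ is a product
$\gamma_F\times\gamma_A$, with $\gamma_F\in\Bir(F)$ and $\gamma_A$ an
automorphism of the variety $A$.
\end{lemma}

\begin{proof}
Put $V=F\times A$, and let $\omega$ generate some $mK_V$. Then
$\gamma^*\omega$ is a constant multiple of $\omega$. As $V$ is terminal, its
prime divisors are exactly the divisorial valuations along which $\omega$ has
order zero. So $\gamma$ is an isomorphism in codimension one, and acts on
$H^0(V,T_V)$. By Lemma \ref{split}, this space consists of the translation
fields of $A$. The rational functions killed by all these fields form the
subfield $\C(F)$, which $\gamma^*$ therefore preserves. This gives
$\gamma_F$, and $\gamma_A$ is the induced action on $\Alb(V)=A$.
\end{proof}

\section{The theorems in any dimension; proofs}

The first result describes irregular rigid pairs of Kodaira dimension zero.
We allow every positive dimension, so that it applies to the base of an MRC
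fibration.

\begin{theorem}\label{zero}
Let $(X,g)$ be a rigid pair, where $X$ is a manifold with $\kappa(X)=0$ and
$q(X)>0$ which has a good model. Then there is a $g$-equivariant finite
\'etale Galois cover $\tilde X\to X$, with group $G$ and with
$A:=\Alb(\tilde X)$, such that one of the following holds.
\begin{itemize}
\item[(1)] $G$ acts freely on $A$, and $X\to A/G$ is a $g$-equivariant
birational morphism. Thus $A\to A/G$ is a $g$-equivariant \'etale Galois
cover by a torus.
\item[(2)] $\tilde X$ is birational over $A$ to $F\times A$, where $F$ is a
Calabi-Yau variety with $\dim F\ge3$. On $F\times A$ we have
$g=(g|F)\times(g|A)$, where $g|A$ is a parabolic automorphism,
$g|F\in\Bir(F)$, and $d_1(g|F)=d_1(g|X)$. Moreover,
$\dim X\ge\dim F+q(X)\ge4$.
\end{itemize}
\end{theorem}

The second result treats negative Kodaira dimension.

\begin{theorem}\label{neg}
Let $(X',g)$ be a rigid pair, where $X'$ is a manifold of dimension $n$ with
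$\kappa(X')=-\infty$. Assume $(\mathrm M_n)$. Then there are a
$g$-equivariant birational morphism $X\to X'$ and a $g$-equivariant MRC
fibration $X\to Z$, both morphisms of manifolds, such that one of the
following holds.
\begin{itemize}
\item[(1)] $X$ is rationally connected.
\item[(2)] $q(X)=0$, and $Z$ is weak Calabi-Yau with $n>\dim Z\ge3$.
\item[(3)] $q(X)>0$, and $X$ has a $g$-equivariant \'etale Galois cover
$\tilde X$ whose Albanese map is surjective and is an MRC fibration.
\item[(4)] $q(X)>0$, and $X$ has a $g$-equivariant \'etale Galois cover
$\tilde X$ whose Albanese map is surjective and factors equivariantly as an
MRC fibration $\tilde X\to\tilde Z$ followed by
$\tilde Z\to\Alb(\tilde Z)=A$. There is a birational map
$\tilde Z\dashrightarrow F\times A$ over $A$, with $F$ a Calabi-Yau variety
and $\dim F\ge3$. It conjugates the automorphism $g|\tilde Z$ to
$(g|F)\times(g|A)$, where $g|F\in\Bir(F)$ and $g|A$ is a parabolic
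automorphism. Moreover, $n>\dim F+q(X)\ge4$.
\end{itemize}
\end{theorem}

\begin{remark}\label{word}
In \cite[Theorem 3.3(4)]{Zh}, the map $\tilde Z\dashrightarrow F\times A$ is
said to become a morphism after equivariant blowups. Since $g|F$ is only
birational, the indeterminacy locus might have an infinite orbit, and we do
not see how to justify that step directly. We show in (\ref{empty}) that
generalized abundance makes case (4) empty, so that the wording of \cite{Zh}
then holds as well.
\end{remark}

\begin{setup}
{\bf Proof of Theorem \ref{main}.}
Suppose that $\kappa(X)>0$. Then $h^0(X,mK_X)\ge2$ for some $m>0$, so there
is an invariant function by Lemma \ref{function}(2). Thus $(X,g)$ has the
proper quotient $(\mathbb P^1,\mathrm{id})$ and is not rigid. This gives (1),
and Lemma \ref{salem} gives (2). \qed
\end{setup}

\begin{setup}
{\bf Proof of Theorem \ref{three}.}
Suppose that (4) fails. Then $\kappa(X)\le0$ by Theorem \ref{main}(2), and
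$(X,g)$ has no proper quotient by Lemma \ref{salem}. We use $(\mathrm M_3)$.

If $\kappa(X)=-\infty$, then $X$ is uniruled, so its MRC quotient has
dimension at most two. It must be a point, which gives (3). If
$\kappa(X)=q(X)=0$, we have (2). If $\kappa(X)=0$ and $q(X)>0$, apply Lemma
\ref{split} to a good model of $X$. It shows that $X\to\Alb(X)$ is a quotient
with connected general fibre. This quotient is not proper, so it is
birational, which gives (1). \qed
\end{setup}

\begin{setup}\label{pfzero}
{\bf Proof of Theorem \ref{zero}.}
Let $Y$ be a good model of $X$. Every connected finite \'etale cover
$X_1\to X$ has a good model, namely the normalization $Y_1$ of $Y$ in
$\C(X_1)$. Indeed, the cover is \'etale over a common resolution of $X$ and
$Y$, so $Y_1\to Y$ is \'etale in codimension one. In particular,
$q(X_1)\le\dim X$ by Lemma \ref{split}.

Choose $X_1$ with $q(X_1)$ maximal. The irregularity does not drop in a
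cover, and a subgroup of finite index in a finitely generated group contains
a characteristic subgroup of finite index. So we may assume that $\pi_1(X_1)$
is characteristic in $\pi_1(X)$. Let $A$, $N$ and $F$ be given by Lemma
\ref{split} for $Y_1$, and put
\[
\tilde X=X_1\times_{A,[N]}A .
\]
This manifold is birational over $A$ to $F\times A$. Its fundamental group is
the kernel of the map from $\pi_1(X_1)$ onto
$(H_1(X_1,\Z)/(\text{torsion}))\otimes\Z/N$, and so is characteristic in
$\pi_1(X)$. Hence $\tilde X\to X$ is Galois, say with group $G$, and $g$
lifts to an automorphism of $\tilde X$ normalizing $G$. By maximality,
$q(F)+\dim A=q(\tilde X)\le\dim A$. So $q(F)=0$ and $\Alb(\tilde X)=A$. By
Lemma \ref{diag}, both $g$ and $G$ act factor by factor on $F\times A$.

\emph{Suppose that $F$ is a point.} Then $\tilde X\to A$ is birational, and
so is $X\to A/G$. For (1), it remains to show that $G$ acts freely on $A$.
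Let $\gamma\in G$ have order $r$ and fix a point of $A$. In local coordinates
centred there, $\gamma=\operatorname{diag}(\zeta^{k_i})$ with
$\zeta=e^{2\pi\sqrt{-1}/r}$ and integers $k_i>0$. For general $c_i$, the arc
$t\mapsto(c_it^{k_i})_i$ meets the open set over which $\tilde X\to A$ is an
isomorphism. By properness it lifts to an arc $x(t)$ in $\tilde X$, and
$\gamma x(t)=x(\zeta t)$. So the deck transformation $\gamma$ fixes $x(0)$,
and $\gamma=1$.

\emph{Suppose that $\dim F>0$.} As $\dim A\ge q(X)>0$, the variety $A/G$ is a
proper quotient of $(X,g)$. So $g$ is parabolic on $A/G$, and hence on $A$.
By (\ref{conv})(2),
\[
d_1(g|X)=d_1(g|\tilde X)=\max\{d_1(g|F),1\}=d_1(g|F).
\]
Assume that $\dim F\le2$. Then $F$ is smooth and minimal, so $g$ and $G$ act
biregularly on it. Thus $F/G$ is also a proper quotient of $(X,g)$, and $g|F$
has null entropy. By (\ref{conv})(6), there is no invariant function on
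$\tilde X$, and hence none on $F$. This contradicts Lemma \ref{surface}. So
$\dim F\ge3$, and (2) holds. \qed
\end{setup}

\begin{setup}
{\bf Proof of Theorem \ref{neg}.}
Obtain $X\to X'$ and $X\to Z$ from (\ref{conv})(1) and (5). Since $X'$ is
uniruled, $\dim Z<n$. If $Z$ is a point, we have (1). Otherwise $(Z,g)$ is a
proper quotient, so it is rigid and parabolic. It is not uniruled, so
$\kappa(Z)\ge0$ by $(\mathrm M_n)$, and then $\kappa(Z)=0$ by Lemma
\ref{function}(2). A fibration with rationally connected general fibre
induces an isomorphism of Albanese varieties, so $q(X)=q(Z)$. If this number
is zero, Lemma \ref{surface} gives (2).

If $q(Z)>0$, apply Theorem \ref{zero} to $(Z,g)$. In its first case, replace
$Z$ by $A/G$ and put $\tilde Z=A$. In its second case, let $\tilde Z\to Z$ be
the cover that it provides. In both cases $\tilde X=X\times_Z\tilde Z$ is a
connected $g$-equivariant \'etale Galois cover of $X$. The map
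$\tilde X\to\tilde Z$ has rationally connected general fibre and non-uniruled
base. So it is an MRC fibration, and $\Alb(\tilde X)=\Alb(\tilde Z)=A$. The
two cases give (3) and (4), respectively. \qed
\end{setup}

\begin{setup}\label{empty}
{\bf Supplement to Remark \ref{word}.}
Here only, we use the following two results. The first is from a preprint.
The hypothesis of the second is part of the minimal model program in
dimension $r$.
\begin{itemize}
\item[(A)] On a klt variety with $K\equiv0$, every nef $\Q$-Cartier divisor
is numerically equivalent to a semiample one \cite[Corollary 1.2]{Op}.
\item[(B)] If relative minimal models exist for smooth varieties of dimension
$r$, then every pseudo-effective log canonical generalized pair of dimension
$r$ with rational nef part has a minimal model \cite[Theorem B]{TX}.
\end{itemize}
We show that, granting these and the good minimal model program in dimension
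$\le n$, case (4) of Theorem \ref{neg} does not occur.

Suppose that it does. We may replace $F$ by a small $\Q$-factorialization
\cite[Corollary 1.4.3]{BCHM}. Comparing orders of a pluricanonical form as in
Lemma \ref{diag}, we see that $\tilde Z\dashrightarrow F\times A$ extracts no
divisor, and that $g|F$ is an isomorphism in codimension one. As $q(F)=0$, we
have $\Cl(F\times A)=\Cl(F)\oplus\Pic(A)$. Pushing forward and projecting
thus gives an equivariant map $\rho\colon\NS(\tilde Z)_\Q\to\Cl(F)_\Q$.
Equivalently, $\rho$ restricts a class to a general fibre $W$ of
$\tilde Z\to A$ and pushes it forward to $F$.

Since $g|\tilde Z$ has null entropy, $H_k=(g^{sk})^*H$ is a polynomial in
$k$, for $H$ ample and suitable $s>0$. The leading coefficient $D$ of
$H_k|_W$ is nef and nonzero. Its transform $D_F$ on $F$ is pseudo-effective.
It is not numerically trivial, because on a common resolution a nonzero nef
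class has positive degree with respect to any nef and big class. So $D_F$ is
the leading coefficient of $\rho(H_k)=(g^{sk})^*\rho(H)$, and is fixed by
$g^s$.

For small rational $\varepsilon>0$, the generalized pair
$(F,\varepsilon D_F)$ with nef part $\varepsilon D$ is klt. Let $F'$ be its
minimal model, given by (B). Then $F'$ is klt, $K_{F'}$ is torsion,
$q(F')=0$, and $D_{F'}$ is nef and again not numerically trivial. By (A),
$\kappa(F,D_F)=\kappa(F',D_{F'})>0$. So a multiple of $D_F$ defines a
$g^s$-stable linear system of positive dimension. Triangularizing gives a
nonconstant $f\in\C(F)\subset\C(\tilde Z)$ with $(g^s)^*f=af+b$. By Lemma
\ref{function}(1), $(\tilde Z,g^s)$ has an invariant function. Some
elementary symmetric function of its $g$-translates is an invariant function
for $g$. This contradicts (\ref{conv})(6). \qed
\end{setup}

\end{document}
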